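\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\stab}{Stab}

\begin{document}

\title{A short proof of the asymptotically tight bounds on subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of non-zero elements of a finite abelian group, and let $\Sigma(A)$ be its set of subset sums. Griffiths proved that $|\Sigma(A)|\ge (1/4-o(1))|A|^{2}$ whenever $\Sigma(A)$ has trivial stabiliser. We give a short proof which quotes only Kneser's theorem and saves a power of $|A|$ in the error term. The idea is to restart the usual greedy procedure each time it has produced a fixed number of sums. This removes all analysis of how the sums are distributed among cosets, and no earlier quadratic bound is needed.
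\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite abelian group and logarithms are to base $2$. The set of subset sums of $A\subset G$ is
\begin{equation*}
\Sigma(A)=\Big\{\sum_{a\in B}a:\, B\subset A\Big\},
\end{equation*}
and the stabiliser of $S\subset G$ is the subgroup $\stab(S)=\{g\in G:S+g=S\}$. DeVos, Goddyn, Mohar and \v S\'amal \cite{dvgms} proved that $|\Sigma(A)|\ge |A|^{2}/64$ if $0\notin A$ and $\Sigma(A)$ has trivial stabiliser. Griffiths \cite{G} replaced $1/64$ by $1/4-o(1)$. No larger constant is possible, since $\{\pm1,\dots,\pm m\}$ has $m^{2}+m+1$ subset sums in a large cyclic group. The purpose of this article is to give a simpler proof of Griffiths' theorem. We obtain it in the following form, where
\begin{equation*}
E(n)=8n^{2/3}\log(4n).
\end{equation*}

\begin{theorem}\label{quarter}
If $A\subset G\setminus\{0\}$ has $n\ge1$ elements and $\Sigma(A)$ has trivial stabiliser, then
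\begin{equation*}
|\Sigma(A)|\ge 1+\frac{n^{2}}{4}-nE(n)=\Big(\frac14-o(1)\Big)n^{2}.
\end{equation*}
\end{theorem}

We also recover the other theorems of \cite{G}. The first allows an arbitrary stabiliser.

\begin{theorem}\label{wstab}
If $A\subset G$ and $H=\stab(\Sigma(A))$, then
\begin{equation*}
|\Sigma(A)|\ge (1/4-o(1))|A\setminus H|^{2}\qquad\text{as } |A\setminus H|/|H|\to\infty .
\end{equation*}
\end{theorem}

The second concerns the set $\mathbb{Z}_{n}^{*}$ of units modulo $n$. Extending work of Erd\H os and Heilbronn \cite{EH} and Olson \cite{O} on prime moduli, Vu \cite{Vu} showed that a set of units whose subset sums do not cover $\mathbb{Z}_{n}$ has size $O(\sqrt n)$. The correct constant is $2$, as was shown in \cite{G} and, with a sharper error term than the one below, by Hamidoune, Llad\'o and Serra \cite{HLS}.

\begin{theorem}\label{units}
If $A\subset\mathbb{Z}_{n}^{*}$ and $\Sigma(A)\ne\mathbb{Z}_{n}$, then $|A|\le 2\sqrt n+8\log n+1$.
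\end{theorem}

Call $A$ \emph{antisymmetric} if $A\cap(-A)=\emptyset$. As in \cite{G}, the real work lies in a bound for antisymmetric sets.

\begin{theorem}\label{main}
If $A\subset G$ is an antisymmetric set of $n\ge 1$ elements and $\Sigma(A)$ has trivial stabiliser, then $|\Sigma(A)|\ge 1+n^{2}/2-nE(n)$.
\end{theorem}

The proofs in \cite{dvgms} and \cite{G} follow the greedy method of \cite{EH}. A single set $B\subset A$ is grown, each new element being chosen to create many new sums. Eventually $\Sigma(B)$ may be comparable in size with the subgroup generated by the unused elements, and may almost fill some of its cosets, so that growth stalls. Both proofs meet this difficulty with a case analysis of sparse and dense cosets. In \cite{G} that analysis sits inside an induction which raises the constant gradually from $1/64$.

We avoid the difficulty instead. As soon as $|\Sigma(B)|$ passes a threshold $t$, we put $B$ aside and begin again from the empty set. Kneser's theorem adds up the contributions of the resulting blocks, and each restart costs the equivalent of only $O(\log t)$ elements. The only subgroups which now matter are those of order less than $2t$, and the same argument shows that they contain few elements of $A$.

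The other ingredients are known. Lemma \ref{growth} is a version of Olson's averaging argument \cite{O}, with Kneser's theorem applied to iterated sumsets as in \cite{dvgms,G}. Variants of it appear in \cite{BGGH,HLZ,L}. The deductions in Sections \ref{ded} and \ref{pu} follow \cite{dvgms,G}. Kneser's theorem is already used in \cite{dvgms} to add up several parts of $A$, though only after the coset analysis, in order to improve the constant.

The closest arguments we know concern zero-sum-free sets. Hamidoune and Z\'emor \cite{HZ} bounded the size of such a set by $\sqrt{2|G|}+O(|G|^{1/3}\log|G|)$, which has the same shape as our bound, with $|G|$ in place of $|\Sigma(A)|$. Liu \cite[Section 6]{L}, starting from an earlier quadratic bound, stops the greedy procedure when the unused elements generate too small a subgroup, and adds the contributions of an initial and a final segment. Han, Liu and Zhong \cite{HLZ} use Griffiths' theorem as an input. In our own setting, Balandraud, Girard, Griffiths and Hamidoune \cite{BGGH} give finer bounds when $A=-A$ and conjecture an exact bound in general. We do not address that conjecture.

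Section \ref{ded} derives Theorems \ref{quarter} and \ref{wstab} from Theorem \ref{main}. Section \ref{prel} treats one step of the greedy procedure, and Section \ref{pom} proves Theorem \ref{main}. Theorem \ref{units} is proved in Section \ref{pu}. We first fix some notation.

For a given set $S\subset G$ put $\rho(d)=|S\cap(S+d)|$ and $\la(d)=|(S+d)\setminus S|=|S|-\rho(d)$. Then
\begin{itemize}
\item[(i)] $\la(0)=0$ and $\la(-d)=\la(d)$;
\item[(ii)] $\la(c+d)\le\la(c)+\la(d)$;
\item[(iii)] $\sum_{d\in G}\rho(d)=|S|^{2}$.
\end{itemize}
Here (i) is clear, (ii) holds because $(S+c+d)\setminus S$ is covered by $(S+c+d)\setminus(S+d)$ and $(S+d)\setminus S$, and (iii) counts ordered pairs from $S$ according to their difference. We write $rX$ for the sumset $X+\dots+X$ with $r$ summands. The one result we quote is the following.

\begin{theorem}[Kneser \cite{K}]
If $X_{1},\dots,X_{r}\subset G$ are non-empty and $K=\stab(X_{1}+\dots+X_{r})$, then
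\begin{equation*}
|X_{1}+\dots+X_{r}|\ge |K|+\sum_{i=1}^{r}\big(|X_{i}+K|-|K|\big).
\end{equation*}
\end{theorem}

Let $\sigma(A)=|\Sigma(A)|-1$, and suppose that $\Sigma(A)$ has trivial stabiliser. For $B\subset A$ we have $\Sigma(A)=\Sigma(B)+\Sigma(A\setminus B)$, so $\Sigma(B)$ has trivial stabiliser too. If $B_{1},\dots,B_{q}$ are disjoint subsets of $A$, then Kneser's theorem applied to $\Sigma(B_{1})+\dots+\Sigma(B_{q})=\Sigma(B_{1}\cup\dots\cup B_{q})$ therefore gives
\begin{equation}\label{super}
\sigma(B_{1})+\dots+\sigma(B_{q})\le\sigma(A).
\end{equation}

\section{Proofs of Theorems \ref{quarter} and \ref{wstab}}\label{ded}

Theorem \ref{main} is taken for granted until the end of this section.

\begin{proof}[Proof of Theorem \ref{quarter}]
No $a\in A$ has order two, since such an element would stabilise $\Sigma(\{a\})$. By separating each pair $\{a,-a\}\subset A$ we may thus partition $A$ into antisymmetric sets $A_{1},A_{2}$, of sizes $n_{1},n_{2}$ say. As $E$ is increasing, (\ref{super}) and Theorem \ref{main} give
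\begin{equation*}
\sigma(A)\ge\sigma(A_{1})+\sigma(A_{2})\ge\frac{n_{1}^{2}+n_{2}^{2}}{2}-(n_{1}+n_{2})E(n)\ge\frac{n^{2}}{4}-nE(n).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{wstab}]
Let $h=|H|$, and for $1\le i\le h$ let $A_{i}\subset G/H$ consist of the cosets other than $H$ which contain at least $i$ elements of $A$. Then $\sum_{i}|A_{i}|=|A\setminus H|$, and the image of $\Sigma(A)$ in $G/H$ is $\Sigma(A_{1})+\dots+\Sigma(A_{h})$. This image has trivial stabiliser, and hence so does each summand.

Fix $0<\varepsilon<1/4$. By Theorem \ref{quarter} we have $\sigma(A_{i})\ge(1/4-\varepsilon)|A_{i}|^{2}-D$, where $D$ depends only on $\varepsilon$. Kneser's theorem and the Cauchy--Schwarz inequality give
\begin{equation*}
|\Sigma(A)|\ge h\sum_{i=1}^{h}\sigma(A_{i})\ge\Big(\frac14-\varepsilon\Big)|A\setminus H|^{2}-Dh^{2},
\end{equation*}
and $Dh^{2}\le\varepsilon|A\setminus H|^{2}$ once $|A\setminus H|/h$ is large enough.
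\end{proof}

\section{A preliminary lemma}\label{prel}

The following lemma serves at every stage of the greedy procedure. Its conclusion is written in a form which telescopes.

\begin{lemma}\label{growth}
Let $S\subset G$ have size $s\ge1$, let $C\subset G$ be antisymmetric, and let $j$ be a positive integer. Suppose that $|C\setminus K|\ge j$ for every subgroup $K$ of order less than $2s$. Then there is $c\in C$ for which $s'=|S\cup(S+c)|$ satisfies
\begin{equation}\label{step}
j\le (s'-s)+2j\log(s'/s).
\end{equation}
\end{lemma}

\begin{proof}
Taking $K=\{0\}$ shows that $C$ is non-empty. Let $C^{*}=C\cup(-C)\cup\{0\}$. We claim that
\begin{equation*}
|rC^{*}|\ge\min\{2s,2rj\}\qquad\text{for all } r\ge1.
\end{equation*}
Indeed, let $K=\stab(rC^{*})$. If $|K|\ge 2s$ the claim holds because $rC^{*}\supset K$. Otherwise Kneser's theorem gives
\begin{equation*}
|rC^{*}|\ge r\big(|C^{*}+K|-|K|\big)\ge r|C^{*}\setminus K|=2r|C\setminus K|\ge 2rj.
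\end{equation*}

For $1\le i\le 2s$ the set $\lceil i/(2j)\rceil C^{*}$ thus has at least $i$ elements, so we may choose distinct $d_{1},\dots,d_{2s}$ with $d_{i}\in\lceil i/(2j)\rceil C^{*}$. Take $c\in C$ with $\la(c)$ largest. Using (iii) for the first inequality, and (i) and (ii) for the second,
\begin{equation*}
2s^{2}-s^{2}\le\sum_{i=1}^{2s}\la(d_{i})\le\la(c)\sum_{i=1}^{2s}\Big(1+\frac{i-1}{2j}\Big)\le\la(c)\Big(2s+\frac{s^{2}}{j}\Big).
\end{equation*}
Hence $j\le\la(c)+2j\la(c)/s$. This implies (\ref{step}), since $\la(c)=s'-s\le s$ and $x\le\log(1+x)$ for $0\le x\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pom}

The theorem comes from two applications of the next lemma.

\begin{lemma}\label{blocks}
Let $A\subset G$ be antisymmetric, with $\Sigma(A)$ having trivial stabiliser, and let $t$ be a positive integer. If every subgroup of order less than $2t$ contains at most $w$ elements of $A$, then
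\begin{equation*}
|A|\le\sqrt{2\sigma(A)}+w+4\Big\lceil\frac{\sigma(A)}{t}\Big\rceil\log(2t).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\sigma(A)\le n^{2}/2$, and also that $n\ge2^{12}$, since otherwise $E(n)>n$. Then $m=\lfloor n^{2/3}\rfloor$ satisfies $\sigma(A)\le n^{2}/2\le m^{3}\le n^{2}$.

Let $K$ be any subgroup of order less than $2m^{2}$, so that $\sigma(A\cap K)<2m^{2}$. An antisymmetric set occupies less than half of any subgroup, so Lemma \ref{blocks} applies to $A\cap K$ with $t=w=2m$. It gives
\begin{equation*}
|A\cap K|\le 2m+2m+4m\log(4m)=4m\log(8m).
\end{equation*}
We may therefore apply the lemma to $A$ itself with $t=m^{2}$ and $w=4m\log(8m)$, which gives
\begin{equation*}
n-\sqrt{2\sigma(A)}\le 4m\log(8m)+4m\log(2m^{2})=4m\log(16m^{3})\le E(n).
\end{equation*}
Multiplying by $n+\sqrt{2\sigma(A)}\le 2n$, we obtain $n^{2}-2\sigma(A)\le 2nE(n)$, as required.
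\end{proof}

\begin{proof}[Proof of Lemma \ref{blocks}]
We may assume that $w$ is an integer and that $k=|A|-w$ is positive. We select $k$ elements of $A$ one at a time and place them in disjoint blocks. The steps are labelled $j=k,k-1,\dots,1$. Before step $j$ the set $C$ of unused elements has size $w+j$, and there is a current block $B$, initially empty, with $|\Sigma(B)|\le t$.

Every subgroup of order less than $2t$ misses at least $j$ elements of $C$, so Lemma \ref{growth} applies to $S=\Sigma(B)$. Move the element $c$ which it provides from $C$ to $B$. This replaces $S$ by $S\cup(S+c)$, so $|\Sigma(B)|$ goes from $s$ to $s'\le 2s\le 2t$, where
\begin{equation}\label{tele}
j\le(s'-s)+2k(\log s'-\log s).
\end{equation}
If $s'>t$, put $B$ aside and begin a new, empty block.

Let $B_{1},\dots,B_{q}$ be the non-empty blocks at the end, in order of creation. Within each block $|\Sigma(B)|$ starts at $1$ and finishes at no more than $2t$. Summing (\ref{tele}) over all the steps and using (\ref{super}), we find
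\begin{equation*}
\frac{k^{2}}{2}\le\sum_{j=1}^{k}j\le\sum_{i=1}^{q}\big(\sigma(B_{i})+2k\log(2t)\big)\le\sigma(A)+2kq\log(2t).
\end{equation*}
Thus $k\big(k-4q\log(2t)\big)\le2\sigma(A)$, and so $k\le\sqrt{2\sigma(A)}+4q\log(2t)$. Finally, $\sigma(B_{i})\ge t$ for $i<q$ and $\sigma(B_{q})\ge1$. By (\ref{super}) we have $(q-1)t<\sigma(A)$, that is, $q\le\lceil\sigma(A)/t\rceil$.
\end{proof}

The proofs of Theorems \ref{quarter}, \ref{wstab} and \ref{main} are now complete.

\begin{remark}
In \cite[Theorem 1.6]{G} the antisymmetric bound is stated numerically: for each $k\ge9$ one has $|\Sigma(A)|\ge\alpha_{k}n^{2}$ whenever $n\ge n_{k}$. We check that this form follows as well. For $k\ge10$ the constants there satisfy $n_{k}=2^{k^{2}}$ and $\alpha_{k}\le1/2-2^{1-k}$. Theorem \ref{main} covers these cases, since $E(n)/n\le 8(k^{2}+2)2^{-k^{2}/3}\le2^{-2k}$ for $n\ge n_{k}$.

The case $k=9$ is the bound $n^{2}/64$ for all $n$, which is quoted there from \cite{dvgms}. To obtain it directly, let $A$ be a smallest set which satisfies the hypotheses of Theorem \ref{main} and has $\sigma(A)<n^{2}/64$. As $\sigma(A)\ge n$, we have $n>64$.

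Suppose that $n\le3000$. By (i) and (iii), any antisymmetric $C$ has $\sum_{c\in C}\rho(c)\le|S|^{2}/2$, so if $1\le|S|\le|C|$ then $\la(c)\ge|S|/2$ for some $c\in C$. Since $(3/2)^{20}>n$, twenty greedy steps produce a $20$-element set $B\subset A$ with $\sigma(B)\ge n-20\ge5n/8$. Then (\ref{super}) and minimality give $\sigma(A)\ge5n/8+(n-20)^{2}/64\ge n^{2}/64$, a contradiction.

If $n>3000$, let $t=\lceil n^{2}/512\rceil$. A subgroup of order less than $2t$ has fewer than $n^{2}/256$ non-zero elements, so by minimality it cannot contain $\lceil n/2\rceil$ elements of $A$. Lemma \ref{blocks} gives $n\le n/\sqrt{32}+n/2+64\log n$, which is false for $n>3000$.
\end{remark}

\section{Proof of Theorem \ref{units}}\label{pu}

In Lemma \ref{blocks} the hypothesis on the stabiliser was used only through (\ref{super}), which is trivial for a single block. The lemma therefore holds without that hypothesis when $|\Sigma(A)|\le t$, because a second block is then never started.

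Let $A\subset\mathbb{Z}_{n}^{*}$ have $\Sigma(A)\ne\mathbb{Z}_{n}$. We may assume that $n\ge3$, so that no unit is its own negative. Partition $A$ into antisymmetric sets $A_{1},A_{2}$ whose sizes differ by at most one. For $x\notin\Sigma(A)$ the sets $\Sigma(A_{1})$ and $x-\Sigma(A_{2})$ are disjoint, so we may suppose that $|\Sigma(A_{1})|\le t$, where $t=\lfloor n/2\rfloor$. A subgroup of order less than $2t$ is proper, and so contains no units. Applying the lemma to $A_{1}$ with $w=0$ gives $|A_{1}|\le\sqrt n+4\log n$, and hence
\begin{equation*}
|A|\le2|A_{1}|+1\le2\sqrt n+8\log n+1.
\end{equation*}
This proves Theorem \ref{units}.

\end{document}
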